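\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof of convergence for a spatially structured competitive Lotka-Volterra system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two populations diffuse in a heterogeneous habitat and compete through integral terms. Leman, M\'el\'eard and Mirrahimi proved that the densities always converge to a steady state, and described the limit by means of two principal eigenvalues. We give a short, self-contained proof of their theorem. Their case-by-case study of the phase plane is replaced by one computation, valid in every regime: a cubic polynomial in the size of one population is square integrable in time, and this forces that size to converge. We also recover their stability results in the regimes where several limits are possible.
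\end{abstract}

{\let\thefootnote\relax\footnotetext{{\bf AMS Class. No:} 35B40, 35K57, 35Q92, 92D25}}

\section*{Introduction}

In a heterogeneous habitat, the outcome of competition depends on how individuals move between favorable and unfavorable places. Nonlocal reaction-diffusion equations for such populations were derived from an individual-based model by Champagnat and M\'el\'eard \cite{CM}. For a single type, solutions converge when all individuals feel the same competition (see \cite{Co}, \cite{LMM}). They may oscillate when the competition felt depends on the position \cite{LX}.

\medskip\noindent
This paper concerns the two-type system of Leman, M\'el\'eard and Mirrahimi \cite{LMM}: for $i=1,2$,
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
&\partial_t g_i=m_i\Delta g_i+\Big(a_i(x)-\sum_{j=1}^2\int_{\CX}I_{ij}(y)g_j(t,y)\,dy\Big)g_i &&\text{in }(0,\infty)\times\CX,\\
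&\partial_n g_i=0&&\text{on }(0,\infty)\times\partial\CX,\\
&g_i(0,\cdot)=g_i^0&&\text{in }\CX.
\end{aligned}
\right.
\end{equation}
Their main theorem states that every solution converges to one of at most four steady states, and gives criteria for extinction, fixation and coexistence. A companion theorem describes the stability of these states in the remaining regimes. We prove both in full (Theorems \ref{theo:main} and \ref{theo:special}).

\medskip\noindent
The proof in \cite{LMM} first reduces \eqref{eq:sys} to a planar Lotka-Volterra system with a vanishing perturbation. Most of the work lies in that planar system. When both types are viable, there are eight sign configurations. Three are treated by cutting the quadrant into five regions and constructing nested trapping sets, and the other five by analogy. Another route is the theory of asymptotically autonomous systems (\cite{Th}, \cite{MST}), which rests on Poincar\'e-Bendixson theory or chain recurrence and needs the dynamics of the limit system as an input. Balabanova, Duong and van Rensburg \cite{BDR} recently used asymptotic autonomy for $N$ types with constant kernels, leaving aside the bistable two-type case. For unperturbed Lotka-Volterra systems with symmetric interactions, a quadratic Lyapunov function goes back to MacArthur \cite{Mac}. Champagnat, Jabin and Raoul \cite{CJR} use it when positive weights make the interaction matrix symmetric and positive definite. That condition fails here under bistability, and under one-sided competition.

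\medskip\noindent
Our proof of convergence does not distinguish the regimes and uses no theory of limit sets. By the spectral gap, the perturbation is integrable in time. Hence so is the dissipation of MacArthur's function, whether or not this function is concave. Even when one of its weights is zero, the dissipation controls the square of a cubic polynomial in the size of one population. That size therefore converges, and the other then obeys a scalar logistic equation.

The reduction to the plane and the logistic lemma are ideas from \cite{LMM}, which we prove again. The limit is identified from the signs of the growth rates, as in \cite{CJR}. What we add is the argument through the cubic identity \eqref{eq:cubic}. Its last line adapts a known elementary substitute for Barbalat's lemma \cite{Tao}.

\medskip\noindent
Section \ref{sec:mon} collects what is needed about a single type. Section \ref{sec:dim} lists the steady states of \eqref{eq:sys} and states the two theorems. Section \ref{sec:proof} proves them. Apart from basic facts on differential equations, the only results quoted are the linear ones in Lemma \ref{lem:spec}.

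\medskip\noindent
Notation: $\CX\subset\R^d$ is bounded, open and connected, with $C^3$ boundary, and $\partial_n$ is the outward normal derivative. We write $\ps{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and the norm of $L^2=L^2(\CX)$. Solutions are continuous in time with values in $L^2$, and are understood in the semigroup sense.

\section{Monomorphic population}\label{sec:mon}

We begin with one type exposed to a continuous death rate $b(t)$ that does not depend on the position:
\begin{equation}\label{eq:mono}
\partial_t g=Lg-b(t)g,\qquad g(0)=g^0\in L^2,\quad g^0\ge0 .
\end{equation}
Here $L=m\Delta+a$ carries the Neumann condition, $m>0$, and $a$ is bounded and Lipschitz. We split $g$ into a profile and a size.

\subsection{Convergence of the profile}

The following facts are classical (see \cite{Da}, \cite{Ou}).

\begin{lemma}[Linear theory]\label{lem:spec}
The operator $L$ is self-adjoint and bounded above, with compact resolvent. Its largest eigenvalue $H$ is simple and has a bounded positive eigenfunction $A$, normalized by $\int_\CX A=1$. Consequently $S(t)=e^{t(L-H)}$ is a contraction of $L^2$, and for some $\gamma>0$
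\[
\|S(t)u\|\le e^{-\gamma t}\|u\|\qquad\text{whenever }u\perp A .
\]
Moreover, $S(t)$ preserves nonnegativity, and $S(1)$ is bounded from $L^2$ to $L^\infty$.
\end{lemma}

The solution of \eqref{eq:mono} is
\begin{equation}\label{eq:formula}
g(t)=\exp\Big(\int_0^t(H-b(s))\,ds\Big)S(t)g^0 .
\end{equation}
Let $\rho^0=\ps{g^0}{A}/\|A\|^2$, which is positive unless $g^0=0$. Define the profile by $w(t)=S(t)g^0/\rho^0$, or by $w(t)=A$ if $g^0=0$. It is nonnegative and does not depend on $b$. Formula \eqref{eq:formula} becomes
\begin{equation}\label{eq:factor}
g(t)=\rho(t)w(t),\qquad \rho'=(H-b(t))\rho,\qquad \rho(0)=\rho^0 .
\end{equation}
Since $w(0)-A\perp A$ and $w(t)-A=S(t)(w(0)-A)$, Lemma \ref{lem:spec} gives
\begin{equation}\label{eq:profile}
w(t)-A\perp A,\qquad \|w(t)-A\|\le e^{-\gamma t}\|w(0)-A\|,\qquad \|w(t)-A\|_{L^\infty}\underset{t\to\infty}{\longrightarrow}0 .
\end{equation}
For the last assertion, write $w(t)-A=S(1)(w(t-1)-A)$.

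\subsection{Convergence of the size}

Competition within a type leads to a logistic equation for its size.

\begin{lemma}\label{lem:log}
Let $\mu>0$, and let $y>0$ solve $y'=y(h(t)-\mu y)$ on $[0,\infty)$, where $h(t)\to h_\infty\in\R$. Then $y(t)\to\max(h_\infty,0)/\mu$.
\end{lemma}

\begin{proof}
Call this number $\ell$ and fix $\eps>0$. For large $t$ we have $|h(t)-h_\infty|\le\mu\eps/2$. Then $(\log y)'\le-\mu\eps/2$ whenever $y\ge\ell+\eps$. Likewise $(\log y)'\ge\mu\eps/2$ whenever $y\le\ell-\eps$, since this can occur only if $\mu\ell=h_\infty$. So $y$ enters $[\ell-\eps,\ell+\eps]$ and stays there.
\end{proof}

\section{Dimorphic population}\label{sec:dim}

We return to \eqref{eq:sys} and assume, for $i,j\in\{1,2\}$, that
\begin{equation}\label{as:coef}
\begin{gathered}
m_i>0,\qquad a_i\text{ is bounded and Lipschitz},\qquad 0\le g_i^0\in L^2,\\
0\le I_{ij}\in L^2,\qquad I_{ii}\ge I_-\ \text{ for a constant }I_->0 .
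\end{gathered}
\end{equation}
Let $H_i$ and $A_i$ be given by Lemma \ref{lem:spec} for $L_i=m_i\Delta+a_i$, and let $\gamma$ be valid for both types. Set $\mu_{ij}=\ps{I_{ij}}{A_j}$, so that $\mu_{ij}\ge0$ and $\mu_{ii}>0$. As in \cite{LMM}, we suppose that
\begin{equation}\label{as:det}
D:=\mu_{11}\mu_{22}-\mu_{12}\mu_{21}\ne0 .
\end{equation}
We shall use the numbers
\[
K_i=H_i/\mu_{ii},\qquad \delta_1=H_1\mu_{22}-H_2\mu_{12},\qquad \delta_2=H_2\mu_{11}-H_1\mu_{21},
\]
and the growth rates $f_i(\rho)=H_i-\mu_{i1}\rho_1-\mu_{i2}\rho_2$, defined for $\rho\in\R^2$.

\begin{remark}
These are the hypotheses of \cite{LMM}, with three of its conventions made explicit: the habitat is connected, and the densities and competition kernels are nonnegative. They are used there for the simplicity of $H_i$ and for the bound on the masses. With kernels of arbitrary sign the results are false. For instance, if $\CX=(0,1)$, $a_i=I_{ii}=1$ and $I_{12}=I_{21}=-2$, the solutions $g_1=g_2=y(t)>0$ satisfy $y'=y(1+y)$ and blow up.
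\end{remark}

\subsection{The steady states}

We call $\ell\in[0,\infty)^2$ an \emph{equilibrium} if $\ell_1f_1(\ell)=\ell_2f_2(\ell)=0$.

\begin{lemma}\label{lem:steady}
Assume \eqref{as:coef} and \eqref{as:det}. The nonnegative steady states of \eqref{eq:sys} are the pairs $(\ell_1A_1,\ell_2A_2)$ where $\ell$ is an equilibrium. The equilibria are:
\begin{itemize}
\item $(0,0)$;
\item $(K_1,0)$ if $H_1>0$, with steady state denoted by $(\bar g_1,0)$;
\item $(0,K_2)$ if $H_2>0$, with steady state denoted by $(0,\bar g_2)$;
\item $r=(\delta_1/D,\delta_2/D)$ if $H_1,H_2>0$ and $\delta_1\delta_2>0$, with steady state denoted by $(\hat g_1,\hat g_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
A nonzero component $g_i$ of a nonnegative steady state is an eigenfunction of $L_i$ that is not orthogonal to $A_i$. It is thus a multiple of $A_i$, and substitution in \eqref{eq:sys} gives the first claim. The equilibria on the axes are immediate, and $r$ is the only common zero of $f_1$ and $f_2$. Its coordinates have the same strict sign if and only if $\delta_1\delta_2>0$. This sign is then that of each $H_i=\mu_{i1}r_1+\mu_{i2}r_2$.
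\end{proof}

\subsection{Long time behavior}

The next two statements are Theorems 2.3 and 2.4 of the arXiv version of \cite{LMM}.

\begin{theo}\label{theo:main}
Assume \eqref{as:coef} and \eqref{as:det}.
\begin{enumerate}
\item System \eqref{eq:sys} has a unique global solution. As $t\to\infty$, it converges in $L^\infty$ to one of the steady states of Lemma \ref{lem:steady}.
\item If $H_1\le0$ and $H_2\le0$, the limit is $(0,0)$.
\item If $H_1>0$, $\delta_2\le0<\delta_1$ and $g_1^0\ne0$, the limit is $(\bar g_1,0)$.
\item If $H_2>0$, $\delta_1\le0<\delta_2$ and $g_2^0\ne0$, the limit is $(0,\bar g_2)$.
\item If $H_1,H_2,\delta_1,\delta_2>0$, $g_1^0\ne0$ and $g_2^0\ne0$, the limit is $(\hat g_1,\hat g_2)$.
\end{enumerate}
\end{theo}

In the other regimes the limit depends on the initial data. Stability refers, as in \cite{LMM}, to nonnegative data and to the $L^2$ norm.

\begin{theo}\label{theo:special}
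Assume \eqref{as:coef}, \eqref{as:det} and $H_1,H_2>0$.
\begin{enumerate}
\item If $\delta_1<0$ and $\delta_2<0$, then $(\bar g_1,0)$ and $(0,\bar g_2)$ are asymptotically stable, while $(\hat g_1,\hat g_2)$ is unstable.
\item If $\delta_2<0=\delta_1$, then $(\bar g_1,0)$ is asymptotically stable, while $(0,\bar g_2)$ is unstable.
\item If $\delta_1<0=\delta_2$, then $(0,\bar g_2)$ is asymptotically stable, while $(\bar g_1,0)$ is unstable.
\end{enumerate}
In each case the unstable state is the limit of some nonstationary solution.
\end{theo}

\noindent
(In item 3 we have corrected the order of the components, which is misprinted in that version.)

\section{Convergence and stability: the proofs of Theorems \ref{theo:main} and \ref{theo:special}}\label{sec:proof}

\subsection{The proof of Theorem \ref{theo:main}}

Each equation of \eqref{eq:sys} has the form \eqref{eq:mono}, with $b_i=\ps{I_{i1}}{g_1}+\ps{I_{i2}}{g_2}$. The profiles $w_i$ are determined by the initial data. By \eqref{eq:factor}, the pair $(g_1,g_2)$ is a solution if and only if $g_i=\rho_iw_i$, where
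\begin{equation}\label{eq:exact}
\rho_i'=\rho_i\Big(H_i-\sum_{j=1}^2\ps{I_{ij}}{w_j(t)}\rho_j\Big),\qquad\rho_i(0)=\rho_i^0 .
\end{equation}
This differential system has a unique maximal solution, and each $\rho_i$ is positive if $g_i^0\neq0$ and identically zero otherwise. The coefficients $\ps{I_{ij}}{w_j}$ are nonnegative, and by \eqref{eq:profile}
\[
\ps{I_{ii}}{w_i}\ \ge\ \frac{I_-\ps{A_i}{w_i}}{\|A_i\|_{L^\infty}}=\frac{I_-\|A_i\|^2}{\|A_i\|_{L^\infty}}=:\kappa_i>0 .
\]
Thus $\rho_i'\le\rho_i(H_i-\kappa_i\rho_i)$, so $\rho=(\rho_1,\rho_2)$ is bounded and global. Using \eqref{eq:profile} again, we can write \eqref{eq:exact} as
\begin{equation}\label{eq:LV}
\rho_i'=\rho_i\big(f_i(\rho)+e_i(t)\big),\qquad e_i(t)=O(e^{-\gamma t}),
\end{equation}
with $e_i=\sum_j\ps{I_{ij}}{A_j-w_j}\rho_j$. The theorem rests on the following lemma, whose proof comes just after.

\begin{lemma}\label{lem:key}
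Let $\rho$ be a bounded nonnegative solution of \eqref{eq:LV}. Then $\rho(t)$ converges to an equilibrium $\ell$, and $f_i(\ell)\le0$ for each $i$ such that $\rho_i(0)>0$.
\end{lemma}

Together with \eqref{eq:profile}, the lemma gives $g_i(t)\to\ell_iA_i$ in $L^\infty$, which is item 1. In item 2 the origin is the only equilibrium. For the other items, note that
\[
f_i(0,0)=H_i,\qquad f_1(0,K_2)=\delta_1/\mu_{22},\qquad f_2(K_1,0)=\delta_2/\mu_{11}.
\]
In items 3 and 5, the inequality $f_1(\ell)\le0$ therefore rules out $(0,0)$ and $(0,K_2)$. In item 3 there is no positive equilibrium, since $\delta_1\delta_2\le0$, so $\ell=(K_1,0)$. In item 5 the inequality $f_2(\ell)\le0$ rules out $(K_1,0)$, so $\ell=r$. Item 4 is item 3 with the types exchanged. \qed

\begin{proof}[Proof of Lemma \ref{lem:key}]
After exchanging the types if $\mu_{21}=0<\mu_{12}$, we can write $\mu_{12}=c\mu_{21}$ with $c\ge0$. MacArthur's function
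\[
V(\rho)=H_1\rho_1+cH_2\rho_2-\tfrac12\big(\mu_{11}\rho_1^2+2\mu_{12}\rho_1\rho_2+c\mu_{22}\rho_2^2\big)
\]
has gradient $(f_1,cf_2)$. Writing $f_i$ for $f_i(\rho(t))$, we get
\begin{equation}\label{eq:V}
\frac{d}{dt}V(\rho)=\rho_1f_1^2+c\rho_2f_2^2+O(e^{-\gamma t}).
\end{equation}
Since $V(\rho)$ is bounded, the two nonnegative terms on the right are integrable on $(0,\infty)$. Since $\rho$ is bounded, it follows that $\rho_1f_1$ and $c\rho_2f_2$ belong to $L^2(0,\infty)$.

Now consider $P(s)=s(H_1-\mu_{11}s)(\delta_1-Ds)$, a polynomial of degree three by \eqref{as:det}. We have
\begin{equation}\label{eq:cubic}
P(\rho_1)=\rho_1\,(f_1+\mu_{12}\rho_2)\,(\mu_{22}f_1-\mu_{12}f_2).
\end{equation}
On expanding the right side, three terms contain the factor $\rho_1f_1$, and the fourth is $-\mu_{12}\mu_{21}\rho_1\cdot c\rho_2f_2$. Hence $P(\rho_1)\in L^2(0,\infty)$. Let $Q(s)=\int_0^sP(\sigma)^2d\sigma$. As $\rho_1'$ is bounded,
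\[
\frac{d}{dt}Q(\rho_1)=P(\rho_1)^2\rho_1'
\]
is integrable, so $Q(\rho_1)$ converges. But $Q$ is an increasing homeomorphism of $\R$, so $\rho_1$ converges.

Then $\rho_2$ converges too: either it is identically zero, or Lemma \ref{lem:log} applies with $h=H_2-\mu_{21}\rho_1+e_2$. Call $\ell$ the limit of $\rho$. If $\rho_i(0)=0$, then $\ell_i=0$. If $\rho_i(0)>0$, Lemma \ref{lem:log} gives $\mu_{ii}\ell_i=\max(H_i-\mu_{ij}\ell_j,0)$, where $j\ne i$. This says that $f_i(\ell)\le0$ and $\ell_if_i(\ell)=0$.
\end{proof}

\subsection{The proof of Theorem \ref{theo:special}}

By symmetry, it is enough to assume $\delta_2<0$ and $\delta_1\le0$, and to prove (a), (b) and (c) below. The identity $H_2D=\mu_{21}\delta_1+\mu_{22}\delta_2$ shows that $D<0$, and therefore $\mu_{12},\mu_{21}>0$. The common zero $r=(\delta_1/D,\delta_2/D)$ of $f_1$ and $f_2$ satisfies $r_1\ge0$ and $r_2>0$. The steady state $g^*=(r_1A_1,r_2A_2)$ is $(\hat g_1,\hat g_2)$ if $\delta_1<0$, and $(0,\bar g_2)$ if $\delta_1=0$.

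\medskip\noindent
(a) \emph{The state $(\bar g_1,0)$ is asymptotically stable.}
Since $\delta_2<0$, every small $\eps\in(0,K_1)$ satisfies $\mu_{21}(K_1-\eps)>H_2$. Fix such an $\eps$, and let $\eta=\|g_1^0-\bar g_1\|+\|g_2^0\|$ be small in terms of $\eps$. Then $\rho_1^0=K_1+O(\eta)$, and $\|w_1(t)-A_1\|=O(\eta)$ by \eqref{eq:profile}. Here and below the constants do not depend on time.

As long as $|\rho_1-K_1|\le\eps$, we have
\[
b_2\ge\rho_1\ps{I_{21}}{w_1}\ge\mu_{21}(K_1-\eps)-O(\eta)\ge H_2 .
\]
Formula \eqref{eq:formula} then gives $\|g_2(t)\|\le\eta$, and so
\[
\rho_1'/\rho_1=H_1-b_1=\mu_{11}(K_1-\rho_1)+O(\eta).
\]
For small $\eta$, this is negative when $\rho_1=K_1+\eps$ and positive when $\rho_1=K_1-\eps$. Thus $\rho_1$ never reaches either value, and
\[
\|g_1(t)-\bar g_1\|+\|g_2(t)\|\le\eps\|A_1\|+O(\eta)\qquad\text{for all }t\ge0 .
\]
This proves stability. By Theorem \ref{theo:main} the solution converges to one of finitely many steady states, which must be $(\bar g_1,0)$ when $\eps$ and $\eta$ are small.

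\medskip\noindent
(b) \emph{The state $g^*$ is unstable.}
For data $g_i^0=\rho_i^0A_i$ we have $w_i=A_i$ and $e_i=0$. The error term in \eqref{eq:V} then vanishes, so $V(\rho(t))$ is nondecreasing, with $c=\mu_{12}/\mu_{21}$. For small $s>0$, the point $p_s=r+s(\mu_{22},-\mu_{21})$ has positive coordinates, and
\[
f_1(p_s)=-sD,\qquad f_2(p_s)=0,\qquad \frac{d}{ds}V(p_s)=-s\mu_{22}D>0 .
\]
The limit $\ell$ of the solution starting from $p_s$ thus satisfies $V(\ell)\ge V(p_s)>V(r)$. So solutions starting arbitrarily near $g^*$ converge to one of the finitely many other steady states.

\medskip\noindent
(c) \emph{Some nonstationary solution converges to $g^*$.}
Fix $0<\theta<r_1+r_2$, and take the data $(\theta(1-s)A_1,\theta sA_2)$ for $s\in[0,1]$. None of them equals $g^*$. By Lemma \ref{lem:key} none leads to the origin, because $H_1,H_2>0$. Hence the limit is $(\bar g_1,0)$ for $s=0$ and $(0,\bar g_2)$ for $s=1$. If $\delta_1=0$, the value $s=1$ gives the required solution.

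If $\delta_1<0$, both of these states are asymptotically stable, by (a) and its symmetric version. By continuous dependence on the data for $\rho_i'=\rho_if_i(\rho)$, the values of $s$ leading to them form two disjoint, nonempty, open subsets of $[0,1]$. As $[0,1]$ is connected, some $s$ lies in neither. For this $s$ the only remaining limit is $g^*$. \qed

\end{document}
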